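\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Natural}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\nrm}{\|\cdot\|}
\newcommand{\osc}[1]{\langle #1\rangle}
\newcommand{\Cloc}{C^{1,1}_{\mathrm{loc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$C^2$ smooth extension of jets]{On $C^2$ smooth extensions of jets defined on closed subsets of separable Banach spaces}
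\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separable Banach spaces in which Whitney's extension theorem of class $C^2$ holds. They are exactly those which have a $C^2$ smooth bump function and contain no isomorphic copy of $c_0$. In particular, the theorem holds in $L_p$, $1\le p<\infty$, if and only if $p\ge2$. In the same spaces, every function with Lipschitz derivative is a uniform limit of $C^2$ smooth functions with uniformly bounded second derivatives. No basis, approximation property or $C^2$ smooth norm is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a closed subset of a Banach space $X$, and prescribe a Taylor polynomial of order $m$ at each point of $A$. If $X=\Real^n$, Whitney's theorem \cite{Whitney} says that these polynomials come from a $C^m$ smooth function on $X$ as soon as they satisfy the compatibility condition dictated by Taylor's formula. For which Banach spaces is this still true? For separable spaces the answer is known when $m=1$ and when $m=3$. In this paper we give the answer for $m=2$.

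All spaces and functions are real. We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls. A bump is a nonzero function with bounded support. Polynomials and quadratic forms are continuous, and $\|Q\|=\sup_{\|h\|\le1}|Q(h)|$. We denote by $C^{1,1}(X)$ and $\Cloc(X)$ the spaces of functions, bounded or not, whose derivative is Lipschitz or locally Lipschitz. If $f$ is differentiable at $x$, we put
\[
T_xf(z)=f(x)+f'(x)(z-x),\qquad R_xf(h)=f(x+h)-f(x)-f'(x)h .
\]

The problem of order one was treated by Azagra, Fry and Keener \cite{AFK} and by Jim\'enez-Sevilla and S\'anchez-Gonz\'alez \cite{JS1,JS2}, who reduced it to the smooth approximation of Lipschitz functions. By their work, a separable space satisfies Whitney's theorem of class $C^1$ if and only if its dual is separable. Johanis and Zaj\'{\i}\v{c}ek \cite{JZ} found a flaw in the vector-valued argument of \cite{JS2} and gave a proof under slightly stronger hypotheses; see also \cite{Wang}. In order three, Wells \cite{Wells} showed that the theorem fails in $\ell_2$, and Johanis showed that it fails in every infinite-dimensional space (see \cite[Section 1]{JZ}). Jets of order one can be extended in the class $C^{1,1}$ in Hilbert spaces \cite{Wells,LeGruyer} and in spaces with modulus of smoothness of power type $2$ \cite{AM}, but these extensions are not twice differentiable in general. The problem of class $C^2$ is recorded as open in \cite[Section 10]{Chen}. Its precise formulation is the following.

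\begin{defn}
A \textbf{jet} on a closed set $A\subset X$ is a family $(P_a)_{a\in A}$ of polynomials on $X$ of degree at most two. A function $G\in C^2(X)$ \textbf{extends} the jet if $P_a$ is its second order Taylor polynomial at $a$ for every $a\in A$.
\begin{enumerate}
\item The jet satisfies \textbf{Whitney's condition} if for every $a\in A$ and $\eps>0$ there is $r>0$ such that
\[
\|(P_b-P_c)^{(j)}(c)\|\le\eps\|b-c\|^{2-j}\qquad (b,c\in A\cap B(a,r),\ j=0,1,2).
\]
\item The jet is \textbf{bounded by} $M>0$ if $\|P_b''\|\le M$ and $\|(P_b-P_c)^{(j)}(c)\|\le M\|b-c\|^{2-j}$ for all $b,c\in A$ and $j=0,1$.
\end{enumerate}
\end{defn}

\begin{defn}
\begin{enumerate}
\item $X$ has \textbf{property (W)} if every jet on a closed subset of $X$ which satisfies Whitney's condition has a $C^2$ smooth extension.
\item $X$ has \textbf{property (B)} if it has a $C^2$ smooth bump with bounded second derivative.
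\end{enumerate}
\end{defn}

\begin{thm}\label{main}
For a separable Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has property (W);
\item[(ii)] $X$ has property (B);
\item[(iii)] $X$ has a $C^2$ smooth bump and contains no isomorphic copy of $c_0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{quoted}
Apart from textbook facts, the proof relies on three known results.
\begin{enumerate}
\item (Fabian, Whitfield and Zizler \cite{FWZ}; see \cite[Section V.3]{DGZ}.) Suppose that $X$ has a bump with Lipschitz derivative, or that it has a bump with locally Lipschitz derivative and contains no copy of $c_0$. Then $X$ has an equivalent norm with modulus of smoothness of power type $2$. The square of such a norm has Lipschitz derivative, $X$ is reflexive and of type $2$, and $X^*$ is of cotype $2$.
\item (Kwapie\'n; see \cite[Section 7.4]{AK}.) Every operator $T$ from a space of type $2$ into a space of cotype $2$ factors as $T=VU$ through a Hilbert space, with $\|U\|\|V\|\le C\|T\|$ and $C$ depending only on the two spaces.
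\item (Stegall \cite{Stegall}.) Let $X$ be reflexive and let $\varphi:X\to[0,\infty]$ be lower semicontinuous, with $\{\varphi<\infty\}$ nonempty and bounded. Then, for some $p\in X^*$, the function $\varphi+p$ has a minimum point to which all minimizing sequences converge.
\end{enumerate}
\end{rem}

In Section 2 we state the extension theorem and an approximation theorem for spaces with property (B), and we reduce both to Proposition \ref{key}. The scheme of successive corrections used there comes from \cite{AFK,JS1,JS2}, and the semiconvex envelopes come from \cite{AM}.

In Section 3 we prove Proposition \ref{key}, which is the main step. Envelopes control the size of second differences, but they do not produce second derivatives. We show that an envelope nevertheless inherits, at every point and up to an exponentially small error, the infinitesimal upper bounds of a suitable obstacle. Three applications of this fact give the result. We also use infimal convolutions as in \cite{LL}, a penalization in the spirit of Fry's sup-partitions of unity \cite{Fry}, and the cut-off functions of Moulis \cite{Moulis}.

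In Section 4 we give examples, prove that property (B) is necessary, and complete the proof of Theorem \ref{main}. Non-separable spaces and infinite-dimensional targets are not treated.

\section{On smooth extension of jets}

Our aim in this section and the next is to prove two theorems.

\begin{thm}\label{extension}
Let $X$ be a separable Banach space with property (B). A jet on a closed subset of $X$ has a $C^2$ smooth extension $G$ if and only if it satisfies Whitney's condition. If the jet is also bounded by $M$, then $G$ can be chosen with $\sup_X\|G''\|\le CM$, where $C$ depends only on $X$.
\end{thm}

\begin{thm}\label{approximation}
Let $X$ be a separable Banach space with property (B). For every $f\in C^{1,1}(X)$ and $\eps>0$ there is $g\in C^2(X)$ with $\sup_X|f-g|\le\eps$ and $\sup_X\|g''\|\le C\Lip(f')$, where $C$ depends only on $X$.
\end{thm}

In Sections 2 and 3, $X\ne\{0\}$ is separable and has property (B). The letter $C$ denotes constants which depend only on $X$ and may change from line to line. For $0<t<1$ put
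\[
\Delta f(x,h)=\frac{f(x+(1-t)h)-f(x)}{1-t}+\frac{f(x-th)-f(x)}{t}.
\]
We omit $t$ from the notation, and inequalities involving $\Delta$ are meant for all $t$. We write $\Delta f\le\omega$ if $\Delta f(x,h)\le\omega(h)$ for all $x$ and $h$. For a quadratic form, $\Delta Q(x,h)=Q(h)$.

By Remark \ref{quoted}(1), $X$ is reflexive, and after renorming $\Delta\nrm^2\le S\nrm^2$ for some $S\ge1$. We call $\omega$ \emph{admissible} if it is the square of an equivalent norm and $\Delta\omega\le S\omega$.

For an open convex set $U$, let $[f]_U$ be the least $M$ such that $|\Delta f(x,h)|\le M\|h\|^2$ whenever the points involved lie in $U$. Put
\[
[f]=[f]_X,\qquad [f]_x=\inf_{r>0}\,[f]_{B(x,r)},\qquad \osc f_x=\inf_Q\,[f-Q]_x ,
\]
where $Q$ runs over the quadratic forms. These are seminorms in $f$, and the last two are upper semicontinuous in $x$. We use the following elementary facts, in which $\omega$ is admissible or zero.

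\begin{enumerate}
\item[(D1)] $\Delta f\ge-\omega$ means that all the functions $s\mapsto f(x+sh)+s^2\omega(h)$ are convex. This condition is local, and it is preserved by translations, convex combinations, pointwise limits and finite-valued suprema. In particular $[f]=\sup_x[f]_x$.
\item[(D2)] Let $f$ be bounded on bounded sets and $\Delta f\ge-\omega\ge-M\nrm^2$. The one-sided derivative $f'(x;h)$ is sublinear in $h$ and at most $f(x+h)-f(x)+\omega(h)$. Hence
\[
\Lip\big(f|_{B(y,r)}\big)\le \frac2r\sup_{B(y,2r)}|f|+Mr ,
\]
and for each $x$ there is $p\in X^*$ with $f(x+h)\ge f(x)+p(h)-\omega(h)$ for all $h$.
\item[(D3)] If $f$ is locally bounded and $[f]_U<\infty$, then $f$ is differentiable on $U$ and $f'$ is $4[f]_U$-Lipschitz there. (Mollify on finite-dimensional subspaces and polarize.) For differentiable $f$ we have $\Delta f(x,h)\to R_xf(h)$ as $t\to0$, so bounds on $\Delta f$ pass to $R_xf$.
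\item[(D4)] For $u,v\in\Cloc(X)$ we have $[uv]_x\le|u(x)|[v]_x+|v(x)|[u]_x+\|u'(x)\|\|v'(x)\|$.
\item[(D5)] A function $g\in\Cloc(X)$ is $C^2$ smooth if and only if $\osc g_x=0$ for all $x$. Indeed, forms $Q_n$ with $[g-Q_n]_x\to0$ converge to a form $Q$ with $[g-Q]_x=0$, so that $g'$ is strictly differentiable at $x$.
\end{enumerate}

If a function $V$ has a minorant $u$ with $\Delta u\ge-\omega$, we denote the largest such minorant by $\cE_\omega V$. The operator $\cE_\omega$ is monotone and concave, and it commutes with the addition of constants. Moreover,
\begin{equation}\label{env}
\Delta V\le\omega'\quad\Longrightarrow\quad\Delta\cE_\omega V\le\omega'.
\end{equation}
To see this, put $W=\cE_\omega V$. The function $W+t(1-t)\Delta W(\cdot,h)$ is a convex combination of two translates of $W$, and it is at most $V+t(1-t)\omega'(h)$. By (D1) and the maximality of $W$, it is at most $W+t(1-t)\omega'(h)$.

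The first lemma is a variant of the extension theorem of \cite{AM}.

\begin{lem}\label{onejets}
Let $F\subset X$ be nonempty.
\begin{enumerate}
\item[(i)] Let $\ell_x$, $x\in F$, be continuous affine functions with $|(\ell_x-\ell_y)(y)|\le\delta\|x-y\|^2$ and $\|\ell_x'-\ell_y'\|\le\delta\|x-y\|$. Then there is $g\in C^{1,1}(X)$ with $[g]\le4S\delta$ and $T_xg=\ell_x$ for $x\in F$.
\item[(ii)] Let $f\in C^{1,1}(X)$, let $\omega_1,\omega_2$ be admissible and let $r>0$. Suppose that $-\omega_1(h)\le R_xf(h)\le\omega_2(h)$ for $x\in F$ and $\|h\|\le r$. Then $F$ is a countable union of sets $F_i$, for each of which there is $g_i\in C^{1,1}(X)$ with $-S\omega_1\le\Delta g_i\le S\omega_2$ and $T_xg_i=T_xf$ for $x\in F_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that
\begin{equation}\label{order}
\ell_x(z)-\omega_1(z-x)\le\ell_y(z)+\omega_2(z-y)\qquad(x,y\in F,\ z\in X).
\end{equation}
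Let $u$ be the supremum over $x$ of the left side, and $v$ the infimum over $y$ of the right side. Then $u\le v$, $\Delta u\ge-S\omega_1$ and $\Delta v\le S\omega_2$. So $g=\cE_{S\omega_1}v$ lies between $u$ and $v$, and $-S\omega_1\le\Delta g\le S\omega_2$ by \eqref{env}. It follows that $g\in C^{1,1}(X)$ and $T_xg=\ell_x$ on $F$.

In (i), condition \eqref{order} holds with $\omega_1=\omega_2=4\delta\nrm^2$. In (ii), split $F$ into countably many sets of diameter at most $d\le r/2$, take $x,y$ in one of them, and put $\ell_x=T_xf$. If $\|z-x\|\le r/2$, then $f(z)$ lies between the two sides of \eqref{order}. Otherwise
$\ell_x(z)-\ell_y(z)\le[f](d^2+4d\|z-x\|)\le\omega_1(z-x)$, provided that $d$ is small enough.
\end{proof}

The next lemma glues corrections which are given near arbitrary sets, with an arbitrarily small loss.

\begin{lem}\label{glue}
Let $X=\bigcup_{i\in\Natural}F_i$ with $F_i\ne\emptyset$, and let $d_i=\dist(\cdot,F_i)$. For each $i$ let $r_i,C_i>0$ and $\cF_i\subset\Cloc(X)$ be such that, for every $\delta>0$, some $e\in\cF_i$ satisfies
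\begin{equation}\label{small}
|e|\le C_id_i^2+\delta\quad\text{and}\quad\|e'\|\le C_id_i+\delta\qquad\text{on }\{d_i<r_i\}.
\end{equation}
Then for every $\eps>0$ there are $e_i\in\cF_i$ and a locally finite partition of unity $(\psi_i)\subset C^{1,1}(X)$, with $\supp\psi_i\subset\{d_i<r_i\}$, such that $e=\sum_i\psi_ie_i$ satisfies
\[
|e(x)|\le\eps\quad\text{and}\quad\Big[e-\sum_i\psi_i(x)e_i\Big]_x\le\eps\qquad\text{for every }x\in X.
\]
\end{lem}

\begin{proof}
Fix $i$ and $s>0$. Apply Lemma \ref{onejets}(i) to the constants $1$ on $\{d_i\le s\}$ and $0$ on $\{d_i\ge2s\}$, and compose with a fixed smooth function. This gives a $[0,1]$-valued function with the same values on these two sets, with derivative bounded by $C/s$ and seminorm $[\,\cdot\,]$ bounded by $C/s^2$. Average these functions over $s=4^{-j}r$, $1\le j\le N$. Their transition regions are disjoint. Thus, for any $r,\gamma\in(0,1)$ and large $N$, we obtain $\chi_i\in C^{1,1}(X)$ with values in $[0,1]$, equal to $1$ near $\overline{F_i}$ and to $0$ on $\{d_i\ge r/2\}$, such that
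\[
\|\chi_i'(x)\|\le\gamma/d_i(x),\qquad[\chi_i]_x\le\gamma/d_i(x)^2 .
\]
We choose $\chi_i$ and $e_i$ by induction, with $r\le r_i$, and put $\psi_i=\chi_i\prod_{j<i}(1-\chi_j)$. This is a locally finite partition of unity. The product over $j<i$ has a bounded and Lipschitz derivative. Hence, by (D4) and \eqref{small}, on $\supp\psi_i$ we have
\[
|e_i(x)|(1+[\psi_i]_x)+\|e_i'(x)\|\|\psi_i'(x)\|\le K(r+\gamma)+K'\delta ,
\]
where $K$ does not depend on $r,\gamma,\delta$ and $K'$ does not depend on $\delta$. Choose $r$ and $\gamma$, and then $\delta$, so that the right side is at most $2^{-i}\eps$. It remains to apply (D4) to the functions $(\psi_i-\psi_i(x))e_i$ and to add.
\end{proof}

\begin{defn}
A function $f$ belongs to $\cA(M,\eta)$ if for every $\eps>0$ there is $g\in C^{1,1}(X)$ with $|f-g|\le\eps$, $[g]\le M+\eps$, and $\osc g_x\le\eta+\eps$ for all $x$.
\end{defn}

This class is symmetric and closed under uniform limits. Adding a quadratic form $Q$ to $f$ replaces $M$ by $M+\|Q\|$.

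\begin{lem}\label{pieces}
Let $f\in C^{1,1}(X)$ and $X=\bigcup_{i\in\Natural} F_i$. Suppose that for each $i$ there is $f_i\in C^{1,1}(X)\cap\cA(M,\eta)$ with $T_xf_i=T_xf$ for $x\in F_i$. Then $f\in\cA(M,\eta)$.
\end{lem}

\begin{proof}
Let $\cF_i$ consist of the functions $g-f$, where $g\in C^{1,1}(X)$, $[g]\le M+\eps$ and $\sup_x\osc g_x\le\eta+\eps$. We can make $g-f_i$ uniformly small, and then its derivative is uniformly small by (D2). So \eqref{small} holds. Let $e_i=g_i-f$ and $e$ be given by Lemma \ref{glue}. Since $f+\sum\psi_i(x)e_i=\sum\psi_i(x)g_i$, we get $[f+e]_x\le M+2\eps$ and $\osc{f+e}_x\le\eta+2\eps$.
\end{proof}

The following proposition is proved in Section 3.

\begin{prop}\label{key}
For every $\tau>0$ there is $M_\tau$ such that every $f\in C^{1,1}(X)$ with $[f]\le1$ belongs to $\cA(M_\tau,\tau)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{approximation}]
Let $g\in C^{1,1}(X)$ satisfy $\osc g_x<\eta$ for all $x$. Cover $X$ by countably many balls $F_i=B(x_i,r_i)$ such that $[g-Q_i]_{B(x_i,2r_i)}<\eta$ for some forms $Q_i$. By Lemma \ref{onejets}(i), $g-Q_i$ agrees on $B(x_i,2r_i)$ with a function $u_i\in C^{1,1}(X)$ such that $[u_i]\le16S\eta$. Proposition \ref{key} with $\tau=1/(128S)$ gives $u_i\in\cA(C_1\eta,\eta/8)$, where $C_1$ depends only on $X$.

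Apply Lemma \ref{glue} to the families of all $v-u_i$ with $[v]\le(C_1+1)\eta$ and $\sup_x\osc v_x\le\eta/4$. On $B(x_i,2r_i)$ we have $g+(v-u_i)=Q_i+v$. So we obtain a function $e$, as small as we wish in the supremum norm, with $[e]\le C\eta$ and $\osc{g+e}_x<\eta/2$ for all $x$.

We may assume that $[f]>0$. Start from $g=f$ and $\eta=2[f]$, and iterate. The series of corrections converges uniformly and in the seminorm $[\,\cdot\,]$. The limit $g$ satisfies $|f-g|\le\eps$, $[g]\le C[f]$ and $\osc g_x=0$ for all $x$. We conclude by (D5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Necessity is Taylor's formula. Assume Whitney's condition, and say that $g$ \emph{interpolates} at $b\in A$ if $T_bg=T_bP_b$. Fix $a\in A$ and put $\ell_b=T_b(P_b-P_a)$. Then
\begin{align*}
(\ell_b-\ell_c)(c)&=(P_b-P_c)(c)-\tfrac12(P_b-P_a)''(c-b,c-b),\\
\ell_b'-\ell_c'&=(P_b-P_c)'(c)-(P_b-P_a)''(c-b).
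\end{align*}
So Lemma \ref{onejets}(i) applies near $a$ with an arbitrarily small constant. Given $\delta>0$, we can therefore cover $X$ by countably many sets $F_i$ of two kinds:
\begin{itemize}
\item $F_i=A\cap B(a_i,r_i)$, where $a_i\in A$ and some $u_i\in C^{1,1}(X)$ interpolates at $b$ and satisfies $[u_i-P_b]\le\delta$ for every $b\in A\cap B(a_i,2r_i)$;
\item $F_i=B(x_i,r_i)$, where $B(x_i,2r_i)\cap A=\emptyset$.
\end{itemize}
Take the partition of unity given by Lemma \ref{glue} for $\cF_i=\{0\}$. The sum of $\psi_iu_i$ over the indices of the first kind belongs to $\Cloc(X)$ and interpolates on $A$.

For any $g\in\Cloc(X)$ which interpolates on $A$, put
\[
\eta(g)=\max\Big\{\sup_{x\in X}\osc g_x,\ \sup_{a\in A}\,[g-P_a]_a\Big\}\in[0,\infty].
\]
We claim that for every $\delta>0$ there is another such function $g^*$ with
\begin{equation}\label{step}
|g^*-g|\le2\delta,\qquad\eta(g^*)\le4\delta,\qquad[g^*-g]\le C(\eta(g)+\delta).
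\end{equation}

We first correct $g$ near $A$. Choose the cover above so that $[g-P_{a_i}]_{B(a_i,2r_i)}$ is finite and at most $\eta(g)+\delta$. Apply Lemma \ref{glue} with $\eps=\delta$, taking $\cF_i=\{u_i-g\}$ for the first kind and $\cF_i=\{0\}$ for the second. Then $\tilde g=g+e$ interpolates on $A$, $[e]\le\eta(g)+3\delta$, and $[\tilde g-P_a]_a\le2\delta$ for $a\in A$.

Next we correct $\tilde g$ away from $A$. The set $O=\{x:\osc{\tilde g}_x<3\delta\}$ is open and contains $A$. Cover $X$ by countably many balls $B(x_i,r_i)$, each of one of the following types.
\begin{itemize}
\item $B(x_i,2r_i)\subset O$. Here we put $\cF_i=\{0\}$.
\item $B(x_i,2r_i)$ misses $A$, and on it $\tilde g=Q_i+v_i$, where $Q_i$ is a form, $v_i\in C^{1,1}(X)$ and $[v_i]\le C(\eta(g)+\delta)$. Here $\cF_i$ consists of the functions $v-v_i$ with $v\in C^2(X)$ and $[v]\le C[v_i]$.
\end{itemize}
Such a cover exists by Lemma \ref{onejets}(i), and \eqref{small} holds by Theorem \ref{approximation} and (D2). Lemma \ref{glue} with $\eps=\delta$ gives a correction which vanishes near $A$. Adding it to $\tilde g$ proves \eqref{step}.

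Now iterate \eqref{step} with $\delta=2^{-n}\delta_0$, $n\in\Natural$. From the second step on, the corrections are summable in the supremum norm and in $[\,\cdot\,]$. By (D2), so are their derivatives in the supremum norm. The limit $G$ interpolates on $A$ and $\eta(G)=0$, so it is a $C^2$ smooth extension of the jet. If the jet is bounded by $M$, Lemma \ref{onejets}(i) provides a starting function with $[g]+\eta(g)\le CM$. Taking $\delta_0=M$, we get $[G]\le CM$.
\end{proof}

\section{On the approximation of functions with Lipschitz derivative}

Fix a dense sequence $(x_i^*)$ in $X^*$, and put
\[
G_n=\bigcap_{i\le n}\ker x_i^*,\qquad\|h\|_n=\dist(h,G_n).
\]
These seminorms increase with $n$, and $\Delta\nrm_n^2\le S\nrm_n^2$. So $Q+a\nrm_n^2+b\nrm^2$ is admissible for every form $Q\ge0$ and all $a\ge0$, $b>0$. A bounded sequence $u_n\in G_n$ is weakly null. For $p\in X^*$,
\begin{equation}\label{tail}
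|p(h)|\le\|p\|\|h\|_n+2\|p|_{G_n}\|\|h\|,
\end{equation}
and $\|p|_{G_n}\|\to0$ uniformly on compact subsets of $X^*$. We abbreviate ``weakly sequentially lower semicontinuous'' to \emph{weakly lsc}. We also fix a nonincreasing $C^\infty$ function $\theta$ which equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$.

\begin{defn}
The letter $\cQ$ denotes a countable set of nonnegative quadratic forms of norm at most $1$, which contains $0$ and is closed under rational convex combinations. A function $f$ is \textbf{$(\cQ,L,\eta)$-tame at $x$} if there are $Q\in\cQ$ and $n\in\Natural$ such that
\begin{equation}\label{tame}
\Delta f(x,h)\le L\big(Q(h)+\|h\|_n^2\big)+\eta\|h\|^2\qquad\text{whenever }\|h\|\le1/n .
\end{equation}
\end{defn}

Note that \eqref{tame} remains true when $n$ is increased. We begin by turning the bump into a coercive function which is both tame and weakly lsc. This is the only place where the continuity of its second derivative is used.

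\begin{lem}\label{cone}
For every $\eta\in(0,1]$ there are a set $\cQ$ and a weakly lsc function $\Phi:X\to[0,\infty)$ such that $\Phi(0)=0$, $\Phi(x)\ge\frac1{10}\|x\|^2-2$, and $\Phi$ is $(\cQ,C,C\eta)$-tame at every point.
\end{lem}

\begin{proof}
By (B) there is a $C^2$ function $b:X\to[0,1]$ with bounded second derivative, equal to $1$ near $0$ and to $0$ outside $B(0,1)$. Put $q(x)=\sum_{j\ge0}4^{j+1}(1-b(2^{-j}x))$. This sum is locally finite, and near each point only a bounded number of its terms are nonconstant. So $q\in C^2(X)$, $\|q''\|\le C$, $q(0)=0$ and $q(x)\ge\|x\|^2-1$.

\emph{Cells.} Let $r(a)$ be the supremum of the numbers $r\le1$ such that the oscillation of $q''$ on $B(a,4r/\sqrt\eta)$ is at most $\eta$. This function is positive and continuous. Let $(a_k)$ be dense in $X$, and put $r_k=r(a_k)$. Remark \ref{quoted}(2) gives $q''(a_k)(h,h)=(Uh\,|\,V^*h)$ with $\|U\|,\|V\|\le C$. So there is a form $Q_k$ with $\|Q_k\|\le C$ and $|q''(a_k)(h,h)|\le Q_k(h)$. Put
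\[
|h|_k^2=Q_k(h)+\eta\|h\|^2,\quad D_k=\{x:|x-a_k|_k\le2r_k\},\quad\beta_k(x)=(|x-a_k|_k-r_k)_+^2 .
\]
The function $\beta_k$ is the squared $|\cdot|_k$-distance to a ball. Hence it is convex and $\Delta\beta_k\le S|\cdot|_k^2$. It is at most $r_k^2$ on $D_k$, with equality on the boundary. Each $x\in X$ satisfies $|x-a_k|_k<r_k$ for infinitely many $k$.

Write $N=\nrm^2$. Cover $D_k$ by a finite family $\mathcal P_k$ of sets, each a finite intersection of closed half-spaces, such that on each of them
\begin{itemize}
\item $x_1^*,\dots,x_k^*$ have oscillation at most $1/k$;
\item the functionals $q'(a_k)$ and $N'(a_k-a_j)$, $j\le k$, have oscillation at most $r_k^2$.
\end{itemize}
Taylor's formula at $a_k$ shows that, for $\Pi\in\mathcal P_k$, $x,x'\in D_k\cap\Pi$ and $j\le k$,
\begin{equation}\label{cell}
|q(x)-q(x')|\le5r_k^2,\qquad|N(x-a_j)-N(x'-a_j)|\le Cr_k^2/\eta .
\end{equation}

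\emph{Chains.} A chain to $x$ consists of integers $k_1<\dots<k_n$, sets $\Pi_i\in\mathcal P_{k_i}$ and points $0=x_0,x_1,\dots,x_n=x$, such that for $1\le i\le n$
\[
x_{i-1},x_i\in D_{k_i}\qquad\text{and}\qquad x_{i-1},x_i,\dots,x_n\in\Pi_i .
\]
Its cost is $\sum_{i<n}r_{k_i}^2+\beta_{k_n}(x)$. Let $\Phi_0(x)\in[0,\infty]$ be the infimum of the costs of the chains to $x$. There is a chain to $0$ of cost $0$. By \eqref{cell}, $\|x\|^2-1\le q(x)\le5\Phi_0(x)+5$.

We claim that, if $x^m\to x$ weakly and there are chains to $x^m$ whose costs tend to $c<\infty$, then there is a chain to $x$ of cost at most $c$. We examine the positions $i=1,2,\dots$ in turn and pass to subsequences. Whenever $(k_i^m,\Pi_i^m)$ has been made independent of $m$, we also make $x_i^m$ converge weakly to a point $x_i$. Recall that the sets $D_k$ and $\Pi$ are weakly closed. There are three cases.

(a) The length and all the pairs $(k_i,\Pi_i)$ become constant. Then the points $x_i$ form the required chain, because $\beta_{k_n}$ is weakly lsc.

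(b) The pairs before position $i$ are constant, and $k_i^m\to\infty$. Since $x_{i-1}^m$ and $x^m$ both lie in $\Pi_i^m$, we get $x_{i-1}=x$. If $i=1$, then $x=0$. Otherwise $x_0,\dots,x_{i-1}$ form a chain to $x$ of cost at most $\sum_{j<i}r_{k_j}^2\le c$.

(c) The process never stops. Then we obtain an infinite sequence with $x_{i-1},x_i\in D_{k_i}\cap\Pi_i$ and $\sum r_{k_i}^2\le c$. By \eqref{cell}, $\|x_l-a_{k_i}\|^2\le C\eta^{-1}\sum_{j\ge i}r_{k_j}^2$ for $l\ge i$. Hence $(a_{k_i})$ converges, while $r(a_{k_i})\to0$. This is impossible.

The claim shows that $\Phi_0$ is weakly lsc and that each of its finite values is the cost of a chain.

\emph{The function $\Phi$.} Put $\Phi(x)=\min_u\{\Phi_0(u)+\|x-u\|^2\}$. By reflexivity the minimum exists and $\Phi$ is weakly lsc. Also $\Phi(0)=0$ and $\|x\|^2\le10\Phi(x)+12$.

Fix $x$, a minimizer $u$, and an optimal chain to $u$ with last index $k$. We may assume that $u$ is interior to $D_k$. Indeed, if $u$ lies on the boundary, we repeat the point $u$ with an index $k'>k$ such that $|u-a_{k'}|_{k'}<r_{k'}$, and the cost does not change. All the sets $\Pi_i$ of the chain are invariant under translations by some closed subspace $G$ of finite codimension. Write a small vector $h$ as $h_1+h_2$, with $h_1\in G$ and $\|h_2\|=\dist(h,G)$. Moving the last point of the chain gives, for $|s|\le1$,
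\[
\Phi(x+sh)\le\Phi_0(u)-\beta_k(u)+\beta_k(u+sh_1)+\|x-u+sh_2\|^2 ,
\]
with equality at $s=0$. Therefore
\[
\Delta\Phi(x,h)\le S|h_1|_k^2+S\|h_2\|^2\le2S|h|_k^2+C\dist(h,G)^2 .
\]
By \eqref{tail}, applied on the unit sphere of $G^\perp$, we have $\dist(h,G)^2\le2\|h\|_n^2+\eta\|h\|^2$ for large $n$. We take for $\cQ$ the set generated by the forms $Q_k/C$.
\end{proof}

We shall need convex models of a semiconvex function. Let $\omega$ be admissible and let $f$ be bounded on bounded sets, with $\Delta f\ge-\omega$. For $y\in X$, let $c_y=\cE_0(f+2\omega(\cdot-y))$ be the convex envelope of $f+2\omega(\cdot-y)$. From (D2) and the inequality $\omega(x'-x)\le2\omega(x'-y)+2\omega(x-y)$ we get
\begin{equation}\label{model}
|c_y(x)-f(x)|\le2\omega(x-y)\qquad(x\in X).
\end{equation}

The next lemma is the central one. In it the lower bound on second differences gets worse by a factor of order $k^2$, while the error in tameness is only of order $2^{-k}$.

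\begin{lem}\label{envelope}
Let $\omega=|\cdot|_\omega^2\le M\nrm^2$ be admissible, $\rho>0$ and $k\in\Natural$. Let $f$ and $\phi_y$, $y\in X$, be bounded on bounded sets. Suppose that $\Delta f\ge-\omega$, $\Delta\phi_y\le M\nrm^2$, and
\begin{equation}\label{majorants}
\phi_y\ge f+\omega(\cdot-y)\ \text{ on }X,\qquad\phi_y(x)\le f(x)+300\rho^2\ \text{ if }|x-y|_\omega\le7\rho .
\end{equation}
Then there is $w\in C^{1,1}(X)$ with the following properties.
\begin{enumerate}
\item[(i)] $|w-f|\le300\rho^2$ and $-Ck^2\omega\le\Delta w\le CM\nrm^2$.
\item[(ii)] Let $z\in X$. Suppose that every $\phi_y$ with $|y-z|_\omega\le22\rho$ is weakly lsc, and is $(\cQ,L,\eta)$-tame at every $x$ with $|x-z|_\omega\le\rho$. Then $w$ is $(\cQ,L+CM,\eta+C2^{-k}M)$-tame at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, distances and nets refer to the norm $|\cdot|_\omega$.

\emph{Step 1: construction.} For a function $\phi$ and $l\in\Natural$, put
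\[
\phi^l(x)=\inf\{\phi(x+u):u\in G_l,\ |u|_\omega\le3\rho\}.
\]
This increases with $l$, and the operation preserves convexity and upper bounds on $\Delta$. By (D2), $f-9\rho^2\le\lim_lf^l\le f$. By \eqref{model}, the function $U_l=\sup_y\{c_y^l-4\omega(\cdot-y)\}-36\rho^2$ satisfies
\[
f^l-54\rho^2\le U_l\le f^l,\qquad\Delta U_l\ge-4S\omega .
\]

Let $K_1\subset K_2\subset\cdots$ be nonempty compact convex sets with dense union. Choose a finite $\rho$-net in each $K_n$, and say that its points have level $n$. List all these points as $(y_j)_{j\in\Natural}$, and write $\phi_j=\phi_{y_j}$. If $y_j$ has level $n\ge2$, put
\[
\chi_j(x)=302\rho^2\,\theta\big(\dist(x,K_{n-1})/\rho\big),
\]
and put $\chi_j=0$ at level $1$. Let $p_{j,x}$ be a subgradient at $x$ of the convex function $\dist(\cdot,K_{n-1})$, with $p_{j,x}=0$ at level $1$. Then $\|p_{j,x}\|^2\le M$. Since $\theta$ is nonincreasing,
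\begin{equation}\label{rankone}
\Delta\chi_j(x,h)\le Cp_{j,x}(h)^2 .
\end{equation}

Put $v_{j,l}=\phi_j^l+\chi_j$ and $V_l=\inf_jv_{j,l}$. Given $x$, take the first $n$ with $\dist(x,K_n)\le3\rho$. Some $y_j$ of level $n$ is within $4\rho$ of $x$, and $\chi_j(x)=0$. So \eqref{majorants} gives
\[
f^l\le V_l\le f^l+300\rho^2 .
\]
Finally, put $K=6000Sk^2$, $\cE=\cE_{K\omega}$, $W_l=\cE V_l$ and $w=\lim_lW_l$. The sequence $(W_l)$ increases, $U_l\le W_l\le V_l$, and $\Delta v_{j,l}\le CM\nrm^2$. Thus (i) follows from \eqref{env}.

Now fix $z$ as in (ii), and let $B=\{x:|x-z|_\omega\le\rho\}$. Choose $n_0$ with $\dist(z,K_{n_0})\le\rho$. Let $J$ be the finite set of indices $j$ of level at most $n_0$ with $|y_j-z|_\omega\le22\rho$. If $x\in B$ and $j\notin J$, then either $\chi_j(x)=302\rho^2$ or $\phi_j^l(x)\ge f^l(x)+(18\rho)^2$. Hence
\begin{equation}\label{inactive}
v_{j,l}\ge V_l+2\rho^2\quad\text{on }B,\qquad\text{for all }j\notin J\text{ and all }l .
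\end{equation}

\emph{Step 2: the values outside $B$ have little influence.} We show that
\begin{equation}\label{decay}
V_l-\rho^2\le\widetilde V\le V_l\ \text{ and }\ \widetilde V=V_l\text{ on }B\quad\Longrightarrow\quad\cE\widetilde V(z)\ge W_l(z)-2^{-k}\rho^2 .
\end{equation}
Put $\widetilde W=\cE\widetilde V$ and $s=\rho/(2k)$. Suppose that $W_l-\widetilde W\le D\le\rho^2$ on a closed ball of centre $x$ and radius $2s$ which is contained in $B$. Let $\lambda=D/(750\rho^2)$ and
\[
u=(1-\lambda)W_l+\lambda\Big(U_l-\frac K{2S}\,\omega(\cdot-x)\Big).
\]
Then $\Delta u\ge-K\omega$, and $u\le W_l\le\widetilde V$ on the ball. Since $\lambda Ks^2/(2S)=D$, we have $u\le\widetilde W$ where $s\le|\cdot-x|_\omega\le2s$. Consider the function equal to $\max(u,\widetilde W)$ on the ball and to $\widetilde W$ outside it. By the locality in (D1), it competes in the definition of $\cE\widetilde V$. Thus
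\[
\widetilde W(x)\ge u(x)\ge W_l(x)-354\lambda\rho^2\ge W_l(x)-D/2 .
\]
We start with $D=\rho^2$ on $B$ and apply this $k$ times, each time reducing the radius by $2s$. This proves \eqref{decay}.

\emph{Step 3: a mean.} For $\xi\in\ell_\infty(X\times\Natural)$, put
\[
\Lambda(\xi)=\lim_{l\to\infty}\cE\Big(\inf_j\{v_{j,l}+\xi(\cdot,j)\}\Big)(z).
\]
The functional $\Lambda$ is finite, concave and nondecreasing. It satisfies $\Lambda(0)=w(z)$, and $\Lambda(\xi+c)=\Lambda(\xi)+c$ for constants $c$. By the Hahn--Banach theorem there is a linear functional $\mu$ with
\[
\Lambda(\xi)\le w(z)+\mu(\xi)\qquad\text{for all }\xi .
\]
It is necessarily positive, with $\mu(1)=1$. Let $E$ be the complement of $B\times J$ in $X\times\Natural$. By \eqref{inactive} and \eqref{decay}, $\Lambda(-\rho^21_E)\ge w(z)-2^{-k}\rho^2$. Hence $\mu(1_E)\le2^{-k}$.

Fix $h$ and $t$. Define
\[
\xi_l(x,j)=\Delta\phi_j^l(x,h)+Cp_{j,x}(h)^2\ \text{ on }B\times J,\qquad\xi_l=CM\|h\|^2\ \text{ on }E .
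\]
This function is bounded, and $\xi_l(x,j)\ge\Delta v_{j,l}(x,h)$ by \eqref{rankone}. The function $W_l+t(1-t)\Delta W_l(\cdot,h)$ is a convex combination of translates of $W_l$. It is at most $v_{j,m}+t(1-t)\xi_l(\cdot,j)$ for all $j$ and all $m\ge l$. So its value at $z$ is at most $\Lambda(t(1-t)\xi_l)\le w(z)+t(1-t)\mu(\xi_l)$. Letting $l\to\infty$, we obtain
\begin{equation}\label{mean}
\Delta w(z,h)\le\liminf_l\mu(\xi_l).
\end{equation}

\emph{Step 4: passage to measures.} The set $B$ is compact and metrizable in the weak topology. Its weak and norm Borel sets coincide, since $X$ is separable. For $j\in J$ and a bounded function $\varphi$ on $B$, put $\mu_j(\varphi)=\mu(\varphi1_{B\times\{j\}})$. On weakly continuous functions, $\mu_j$ is given by a Borel measure $\nu_j$, and $\sum_{j\in J}\nu_j(B)\le1$. By positivity, $\mu_j(\varphi)\ge\int\varphi\,d\nu_j$ if $\varphi$ is weakly lower semicontinuous, and the reverse inequality holds if it is weakly upper semicontinuous. We claim that, for every $a\in X$,
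\begin{equation}\label{limit}
\lim_l\mu_j\big(\phi_j^l(\cdot+a)\big)=\int_B\phi_j(x+a)\,d\nu_j(x).
\end{equation}

Since $\phi_j$ is weakly lsc, the functions $\phi_j^l$ are weakly lsc and increase to $\phi_j$. This gives ``$\ge$'' by monotone convergence. For the converse, fix $l$ and let $x_i\to x$ weakly in $B$. Then $\|x-x_i\|_l\to0$, so there are $u_i\in G_l$ with $x_i+u_i\to x$ in norm. Eventually $|u_i|_\omega\le3\rho$. As $\phi_j$ is continuous by (D2), we get $\limsup_i\phi_j^l(x_i+a)\le\phi_j(x+a)$. So the weakly upper semicontinuous envelope of $\phi_j^l(\cdot+a)$ on $B$ is at most $\phi_j(\cdot+a)$. This gives ``$\le$''.

Similarly, the functional $\varphi\mapsto\mu(1_{B\times J}\varphi(p_{j,x}))$ defines a measure $\nu$ of mass at most $1$ on the weakly compact ball $\{\|p\|^2\le M\}$ of $X^*$. None of these measures depends on $h$ or $t$. From \eqref{mean} and \eqref{limit},
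\[
\Delta w(z,h)\le\sum_{j\in J}\int_B\Delta\phi_j(x,h)\,d\nu_j(x)+C\int p(h)^2\,d\nu(p)+C2^{-k}M\|h\|^2 .
\]
By \eqref{tail} and dominated convergence, $\int p(h)^2d\nu\le2M\|h\|_n^2+2^{-k}M\|h\|^2$ for all $h$, once $n$ is large.

For each $j\in J$, the ball $B$ is a countable union of closed sets on each of which $\phi_j$ satisfies \eqref{tame} with a fixed pair $(Q,n)$. Make these sets disjoint. Taking all $j\in J$ together, choose finitely many of them, with forms $Q_i$, and rationals $m_i\ge0$ not exceeding their measures, so that $\sum m_i\ge\sum_j\nu_j(B)-2^{-k}$. On the remaining mass use $\Delta\phi_j\le M\nrm^2$. For $n$ large and $\|h\|\le1/n$, the sum over $J$ is then at most
\[
L\Big(\sum_im_iQ_i(h)+\|h\|_n^2\Big)+(\eta+2^{-k}M)\|h\|^2 .
\]
Since $\sum m_iQ_i\in\cQ$, this proves (ii).
\end{proof}

\begin{lem}\label{onesided}
Let $\omega$ be admissible, with $\kappa\nrm^2\le\omega\le M\nrm^2$ and $\kappa>0$, and let $k\in\Natural$. Let $f\in C^{1,1}(X)$ satisfy $-\omega\le\Delta f\le M\nrm^2$. Then there is $\cQ$ such that $f$ is a uniform limit of functions $w\in C^{1,1}(X)$ which satisfy $-Ck^2\omega\le\Delta w\le CM\nrm^2$ and are $(\cQ,CM^2/\kappa,C2^{-k}M)$-tame at every point.
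\end{lem}

\begin{proof}
Let $\rho>0$ and $L=C_1M^2/\kappa$, where $C_1\ge1$ is chosen below. Take $\Phi$ and $\cQ$ from Lemma \ref{cone} with $\eta=2^{-k}M/L$, and define $r>0$ by $2Lr^2=\rho^2$. For $y\in X$, the function $c=c_y+4\omega(\cdot-y)$ is convex. By \eqref{env} and \eqref{model},
\[
[c]\le CM,\qquad f+2\omega(\cdot-y)\le c\le f+6\omega(\cdot-y).
\]
Put
\[
\phi_y(x)=\rho^2+\min_{u\in X}\big\{c(x-u)+c'(y)u+Lr^2\Phi(u/r)\big\}.
\]
By convexity, the expression in braces is at least $c(x)-CM\|x-y\|\|u\|+\frac L{10}\|u\|^2-\rho^2$. So the minimum exists, $\phi_y$ is weakly lsc, and
\[
\phi_y(x)\ge c(x)-CM^2L^{-1}\|x-y\|^2\ge f(x)+\omega(x-y)
\]
for a suitable $C_1$ depending only on $X$. Taking $u=0$ gives $\phi_y\le\rho^2+f+6\omega(\cdot-y)$. Thus \eqref{majorants} holds.

Keeping $u$ fixed as $x$ varies, we see that $\Delta\phi_y\le CM\nrm^2$. Keeping $x-u$ fixed instead, we see that $\Delta\phi_y(x,h)\le Lr^2\Delta\Phi(u/r,h/r)$, where $u$ is a minimizer for $x$. So $\phi_y$ is $(\cQ,CL,C2^{-k}M)$-tame at every point. Apply Lemma \ref{envelope} and let $\rho\to0$.
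\end{proof}

The seminorms $\nrm_n$ can be removed by a finite-dimensional convolution.

\begin{lem}\label{convolution}
Let $w\in C^{1,1}(X)$ and $0<\eta\le M$. Let $z\mapsto H_z$ be a continuous map from $X$ to the quadratic forms of norm at most $M$. Suppose that for every $z$ there is $n$ with
\[
|R_zw(h)-H_z(h)|\le M\|h\|_n^2+\eta\|h\|^2\qquad\text{whenever }\|h\|\le1/n .
\]
Then $w\in\cA(CM,C\eta)$.
\end{lem}

\begin{proof}
The space $X$ is a countable union of sets on each of which $n$ is constant and $H_z$ stays within $\eta$ of a fixed form $H$ with $\|H\|\le M$. Apply Lemma \ref{onejets}(ii) to $w-H$ on each set. By Lemma \ref{pieces}, it then suffices to prove that $v\in\cA(CM,C\eta)$ whenever $v\in C^{1,1}(X)$ and $|\Delta v|\le S(M\nrm_n^2+2\eta\nrm^2)$.

Since $X/G_n$ is finite-dimensional, there is a finite-dimensional subspace $E$ such that every $h$ can be written as $e+u$, with $e\in E$, $u\in G_n$ and $\|e\|\le2\|h\|$. Let $g$ be the convolution of $v$ along $E$ with a smooth even probability density of small support. Then $g$ is uniformly close to $v$, and it satisfies the same bound on $\Delta$. For $e\in E$, the function $g_e=g'(\cdot)e$ is the convolution of $v$ with a derivative of the density. So $\Lip(g_e')\le K\|e\|$ for some $K$.

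Fix $x_0$, and let $Y$ be a finite-dimensional subspace containing $E$ and $x_0$. At almost every $x\in Y$, the restriction $g|_Y$ has a symmetric second derivative $\gamma_x$. It satisfies $\|\gamma_x\|\le4[g]$ and
\[
\gamma_x(e,h)=g_e'(x)h\quad(e\in E),\qquad|\gamma_x(u,u)|\le4S\eta\|u\|^2\quad(u\in G_n\cap Y).
\]
Let $\gamma$ be a pointwise cluster point of these forms as $Y$ increases and $x\to x_0$. It is a bounded symmetric bilinear form on $X$, with the same two properties at $x_0$. For any such $Y$ and $x$, and for $h=e+u\in Y$ as above,
\[
|(\gamma_x-\gamma)(h,h)|\le|(\gamma_x-\gamma)(u,u)|+|(\gamma_x-\gamma)(e,h+u)|\le\big(C\eta+8K\|x-x_0\|\big)\|h\|^2 .
\]
This bound does not depend on $Y$. Hence $\osc g_{x_0}\le C\eta$.
\end{proof}

We now treat almost convex functions whose second differences are dominated by one quadratic form. It is important that the final error does not depend on the size $L$ of that form.

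\begin{lem}\label{hilbert}
There is $\sigma_0\in(0,1)$, depending only on $X$, with the following property. Let $0<\sigma\le\sigma_0$, $L\ge1$ and $n\in\Natural$, and let $Q\ge0$ be a form with $\|Q\|\le1$. If $g\in C^{1,1}(X)$ and
\begin{equation}\label{dominated}
-\nrm_n^2-\sigma^8\nrm^2\le\Delta g\le\min\big\{\nrm^2,\ L(Q+\nrm_n^2)+\sigma^8\nrm^2\big\},
\end{equation}
then $g\in\cA(C_{L,\sigma},C\sqrt\sigma)$, where $C_{L,\sigma}$ depends only on $X$, $L$ and $\sigma$.
\end{lem}

\begin{proof}
Since $X$ is separable, $Q=\sum_{i\ge1}p_i^2$ for some $p_i\in X^*$. Fix $r>0$ and put
\[
Q_m=\sum_{i>m}p_i^2,\qquad Z_m=\{x:LQ_m(x)\le\sigma^4r^2\}\qquad(m\ge1).
\]
We construct an approximation $w_m$ which is good at the points of $Z_m$, and then we glue these approximations.

\emph{Step 1: a function which is flat near $Z_m$.} Put $\omega_1=\nrm_n^2+2\sigma^4\nrm^2$ and $\omega=S\nrm_n^2+\sigma\nrm^2$, so that $S\omega_1\le\omega$ for small $\sigma_0$. By \eqref{dominated}, the functions $\ell_a=T_ag-\omega_1(\cdot-a)$ satisfy
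\begin{equation}\label{lower}
g(x)-4\|x-a\|^2\le\ell_a(x)\le g(x)-\sigma^4\|x-a\|^2 .
\end{equation}
Define
\[
g_m=\max\Big\{g-10^5r^2,\ \sup_{a\in Z_m}\ell_a\Big\}.
\]
Then $g-10^5r^2\le g_m\le g$ and $\Delta g_m\ge-\omega$. Fix $y\in X$ and put $e=g_m-T_yg$. We have $-10^5r^2-2\|x-y\|^2\le e(x)\le\|x-y\|^2$. By (D2), $e$ is $Cr$-Lipschitz on $B'=\overline B(y,120r)$.

We claim that, if $\dist(y,Z_m)<23r$, there is $N\ge n$ such that
\begin{equation}\label{flat}
|e(x)-e(x')|\le C\sigma^2r^2\qquad\text{for }x,x'\in B'\text{ with }x-x'\in G_N .
\end{equation}
Since $4\cdot143^2<10^5$, \eqref{lower} shows that $g_m=\sup_{a\in Y}\ell_a$ on $B'$, where $Y=Z_m\cap\overline B(y,Cr/\sigma^2)$. As $Y$ is bounded, it splits into finitely many sets in each of which the differences $h=b-a$ satisfy $L\sum_{i\le m}p_i(h)^2+L\|h\|_n^2\le\sigma^4r^2$. These differences also satisfy $LQ_m(h)\le4\sigma^4r^2$ and $\sigma^8\|h\|^2\le C\sigma^4r^2$. By \eqref{dominated}, for every $u\in X$,
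\[
(g'(a)-g'(b))u=R_bg(u)+R_ag(h)-R_ag(h+u)\le C\sigma^4r^2+5\|u\|^2 .
\]
Taking $\|u\|=\sigma^2r$ gives $\|g'(a)-g'(b)\|\le C\sigma^2r$. Thus $g'(Y)$ lies within $C\sigma^2r$ of a finite set. For large $N$ we therefore have $\|g'(a)|_{G_N}\|\le C\sigma^2r$ for all $a\in Y\cup\{y\}$. Moreover $|\omega_1(x-a)-\omega_1(x'-a)|\le C\sigma^2r^2$ for $a\in Y$ and $x,x'$ as in \eqref{flat}. This proves the claim.

If $\dist(y,Z_m)\ge23r$, we put $N=\infty$, $G_\infty=\{0\}$ and $\nrm_\infty=\nrm$. Then \eqref{flat} is trivial.

\emph{Step 2: the function $w_m$.} Put $\rho=\sqrt\sigma\,r$, $D=\overline B(y,24r)$ and $L_1=C_1/\sigma$, and define
\[
\phi_y(x)=T_yg(x)+\inf_{x'\in D}\big\{e(x')+L_1\|x-x'\|_N^2\big\}+L_1\dist(x,D)^2+\omega(x-y)+\rho^2 .
\]
We check \eqref{majorants} for $f=g_m$, when $C_1$ is large and $\sigma_0$ is small.

Let $\|x-y\|\le48r$ and $x'\in D$. Choose $u$ with $x-u\in x'+G_N$ and $\|u\|=\|x-x'\|_N\le72r$. Then $x-u\in B'$, and so $e(x')\ge e(x)-C\sigma^2r^2-Cr\|u\|$. Hence the infimum is at least $e(x)-C\sigma^2r^2-Cr^2/L_1\ge e(x)-\rho^2$. If $\|x-y\|>48r$, the infimum is at least $-Cr^2$ and $L_1\dist(x,D)^2\ge L_1\|x-y\|^2/4$, so their sum is at least $\|x-y\|^2\ge e(x)$. This proves the first inequality in \eqref{majorants}. If $\omega(x-y)\le49\rho^2$, then $x\in D$, and the choice $x'=x$ gives $\phi_y(x)\le g_m(x)+50\rho^2$.

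Clearly $\Delta\phi_y\le C\sigma^{-1}\nrm^2$. Now let $z\in Z_m$, $|y-z|_\omega\le22\rho$ and $|x-z|_\omega\le\rho$. Then $\|y-z\|\le22r$, so $N<\infty$, and $x$ is interior to $D$. The infimum in the definition of $\phi_y$ factors through a continuous function on $X/G_N$, and the other terms are convex. So $\phi_y$ is weakly lsc. It is also $(\{0\},C/\sigma,S\sigma)$-tame at $x$, because $\dist(\cdot,D)$ vanishes near $x$.

Apply Lemma \ref{envelope} with $M=C/\sigma$ and $k=\lceil2\log_2(1/\sigma)\rceil$. Since $k^2\le C/\sqrt\sigma$, we obtain $w_m\in C^{1,1}(X)$ with $|w_m-g|\le Cr^2$ and $[w_m]\le C/\sigma$. For each $z\in Z_m$ there is $N'$ such that
\begin{equation}\label{twosided}
|R_zw_m(h)|\le C\sigma^{-1}\|h\|_{N'}^2+C\sqrt\sigma\,\|h\|^2\qquad\text{whenever }\|h\|\le1/N'.
\end{equation}
Here the lower bound comes from part (i) of that lemma, and the upper bound from part (ii).

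\emph{Step 3: gluing.} Put $\lambda=3L/(\sigma^4r^2)$, $\theta_m=\theta(\lambda Q_m)$ for $m\ge1$, and $\theta_0=0$. The functions $\psi_m=\theta_m-\theta_{m-1}$ form a locally finite $C^\infty$ partition of unity, and $\psi_m=0$ outside $Z_m$. Fix $z$ and $h$, and consider the sequences
\[
s_m=\lambda Q_m(z),\qquad b_m=\lambda\sum_{i>m}p_i(z)p_i(h),\qquad d_m=\lambda Q_m(h).
\]
Then $\theta_m'(z)h=2\theta'(s_m)b_m$ and $\theta_m''(z)(h,h)=4\theta''(s_m)b_m^2+2\theta'(s_m)d_m$. Both vanish unless $s_m\le3$. On that range of $m$, the suprema and the total variations of the three sequences are at most $3$, $\sqrt{3\lambda}\|h\|$ and $\lambda\|h\|^2$ respectively; for $(b_m)$ this is the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{variation}
\sum_m|\psi_m'(z)h|\le C\sqrt\lambda\,\|h\|,\qquad\sum_m|\psi_m''(z)(h,h)|\le C\lambda\|h\|^2 .
\end{equation}

Put $e_m=w_m-g$ and $w=\sum\psi_mw_m=g+\sum\psi_me_m$. We have $|e_m|\le Cr^2$, and $\|e_m'\|\le Cr/\sigma$ by (D2). The forms
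\[
H_z(h)=\sum_m\Big(\tfrac12e_m(z)\,\psi_m''(z)(h,h)+(\psi_m'(z)h)(e_m'(z)h)\Big)
\]
depend continuously on $z$, and $\|H_z\|\le C_{L,\sigma}$ by \eqref{variation}. The product rule gives
\[
\Big[w-\sum_m\psi_m(z)w_m-H_z\Big]_z=0 .
\]
Thus $[w]\le C_{L,\sigma}$ and $R_zw(h)=H_z(h)+\sum_m\psi_m(z)R_zw_m(h)+o(\|h\|^2)$. By \eqref{twosided} and Lemma \ref{convolution}, $w\in\cA(C_{L,\sigma},C\sqrt\sigma)$. Since $|w-g|\le Cr^2$ and $r$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $k$ with $\sigma=2^{-k/8}\le\sigma_0$, and put $\omega_n=\nrm_n^2+2^{-k}\nrm^2$. We write $C_k$ for constants which depend only on $X$ and $k$.

\emph{The almost convex case.} We first show that, for every $n$ and every $g\in C^{1,1}(X)$,
\begin{equation}\label{almostconvex}
-\omega_n\le\Delta g\le\nrm^2\quad\Longrightarrow\quad g\in\cA(C_k,Ck^2\sqrt\sigma).
\end{equation}
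Apply Lemma \ref{onesided} with $M=2$ and $\kappa=2^{-k}$. It shows that $g$ is a uniform limit of functions $Ck^2w$, where $-\omega_n\le\Delta w\le\nrm^2$ and $w$ is $(\cQ,2^k,2^{-k})$-tame at every point. It suffices to prove that $w\in\cA(C_k,C\sqrt\sigma)$.

The space $X$ is a countable union of sets $F$ on each of which $w$ satisfies \eqref{tame} with a fixed pair $(Q,m)$, where $m\ge n$. For such a set, put
\[
\omega'=2\nrm^2,\quad\omega''=2^k(Q+\nrm_m^2)+2^{-k}\nrm^2,\quad\omega(h)=\min_{h=h_1+h_2}\{\omega'(h_1)+\omega''(h_2)\}.
\]
By splitting both $x$ and $h$ optimally, one sees that $\Delta\omega(x,h)\le S\omega(h)$. So $\omega$ is admissible. Both $\omega'$ and $\omega''$ dominate $\omega_m$. Let $x\in F$ and let $h$ be small, so that its optimal parts $h_1,h_2$ are small as well. Since $\Delta w\ge-\omega_m$,
\[
-\omega_m(h)\le R_xw(h)\le\tfrac12R_xw(2h_1)+\tfrac12R_xw(2h_2)+\omega_m(h_1-h_2)\le4\omega(h).
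\]
By Lemma \ref{onejets}(ii), on each of countably many parts of $F$ the function $w$ agrees to first order with some $v\in C^{1,1}(X)$ such that $-S\omega_m\le\Delta v\le4S\omega$. The function $v/(8S)$ satisfies \eqref{dominated} with $L=2^k$ and with $m$ in place of $n$. Lemmas \ref{hilbert} and \ref{pieces} now give \eqref{almostconvex}.

\emph{The general case.} Let $[f]\le1$. By Lemma \ref{onesided} with $\omega=\nrm^2$, the function $f$ is a uniform limit of functions $Ck^2w$, where $[w]\le1$ and $w$ is $(\cQ,1,2^{-k})$-tame at every point. On a set where \eqref{tame} holds with a fixed pair $(Q,n)$, we have
\[
-\omega_n(h)\le R_x(Q-w)(h)\le2\|h\|^2\qquad\text{whenever }\|h\|\le1/n .
\]
By Lemma \ref{onejets}(ii), on each of countably many parts of this set $w$ agrees to first order with a function $Q-2Sg$, where $g$ is as in \eqref{almostconvex}. By Lemma \ref{pieces}, $w\in\cA(C_k,Ck^2\sqrt\sigma)$. Therefore
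\[
f\in\cA\big(C_k,\ Ck^42^{-k/16}\big).
\]
It remains to choose $k$ so large that $Ck^42^{-k/16}\le\tau$.
\end{proof}

\section{On the properties (B) and (W)}

Property (B) passes to closed subspaces, so Theorems \ref{extension} and \ref{approximation} apply to a large class of spaces.

\begin{ex}\label{Lp}
For $2\le p<\infty$, the function $\nrm^p$ is $C^2$ smooth on $L_p(\mu)$, and its second derivative is bounded on bounded sets \cite[Section V.1]{DGZ}. Hence every separable closed subspace of $L_p(\mu)$ has properties (B) and (W). This covers $\ell_p$, $L_p[0,1]$ and the Sobolev spaces $W^{m,p}(\Omega)$. It also covers the subspaces of $\ell_p$, $p>2$, which fail the approximation property \cite{Davie}.
\end{ex}

We now show that property (B) cannot be avoided. The corresponding observation for the classes $C^{1,\omega}$ appears in \cite[Section 6]{ALM}.

\begin{prop}\label{necessary}
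Every Banach space with property (W) has property (B).
\end{prop}

\begin{proof}
We may assume that there is a unit vector $e$. Put $x_n=4^{-n}e$ and $r_n=4^{-n-1}$. The balls $B_n=B(x_n,r_n)$ have disjoint closures, and the set $A=X\setminus\bigcup_n(B_n\setminus\{x_n\})$ is closed. Let $P_{x_n}$ be the constant $r_n^3$, and let $P_a=0$ at the other points of $A$. Then $|P_a-P_b|\le\|a-b\|^3$, so Whitney's condition holds. Let $G$ be a $C^2$ smooth extension. Its second derivative is bounded near $0$, and hence on $B_n$ for some $n$. The function equal to $G$ on $B_n$ and to $0$ elsewhere is the required bump.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (i) and (ii) are equivalent by Theorem \ref{extension} and Proposition \ref{necessary}. If (ii) holds, then $X$ is reflexive by Remark \ref{quoted}(1), and (iii) follows.

Assume (iii), and let $b$ be a $C^2$ smooth bump. Again $X$ is reflexive by Remark \ref{quoted}(1). By Remark \ref{quoted}(3), there is $p\in X^*$ such that $\varphi=b^{-2}+p$ attains its minimum $c$ at a point $x_0$, and the diameter of $\{\varphi\le c+3\delta\}$ tends to $0$ with $\delta$. On a ball around $x_0$, the function $\varphi$ is $C^2$ smooth with bounded first and second derivatives. So, for small $\delta$, the function $\theta((\varphi-c)/\delta)$, with $\theta(\infty)=0$, is a $C^2$ smooth bump with bounded second derivative.
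\end{proof}

\begin{cor}
Let $1\le p<\infty$. The spaces $\ell_p$ and $L_p[0,1]$ have property (W) if and only if $p\ge2$. Property (W) passes to closed subspaces of separable Banach spaces. The space $c_0$ fails it, although it has an equivalent $C^\infty$ smooth norm.
\end{cor}

\begin{proof}
For $p<2$ these spaces are not of type $2$, so they fail (B) by Remark \ref{quoted}(1). The rest follows from Example \ref{Lp} and Theorem \ref{main}.
\end{proof}

\end{document}
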